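\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}
\newcommand{\tr}{\mathrm{tr}\,}
\newcommand{\lb}{\bar\lambda}
\newcommand{\Sb}{\bar\Sigma}
\newcommand{\vev}[1]{\langle #1\rangle}

\title{Vanishing Sectors and Long Distance Behaviour of\\ Chiral Gluino Correlators in ${\cal N}=1/2$ SYM Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
From a first order action and a Ward identity of the supercurrent multiplet, we obtain the leading long distance behaviour of the connected chiral gluino correlators of ${\cal N}=1/2$ $U(N)$ Yang-Mills theory, to all orders in the coupling and in the deformation parameter. The $N$-point function has a power law tail which comes entirely from instanton number $k=-1$, and which is fixed by the antichiral condensate and one contact term. We also show that even $k$ does not contribute when $N$ is odd, that the first $N(1+|k|)/2$ orders of the semiclassical expansion cancel in all remaining sectors with $k\le0$, and that for $U(2)$ the sum over $k$ stops at $-1$.
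\end{abstract}

\section{Introduction}

A self-dual graviphoton background $C_{\mu\nu}$ turns half of the odd superspace coordinates on a D-brane into generators of a Clifford algebra \cite{OV}. The gauge theory on the brane is then Seiberg's ${\cal N}=1/2$ SYM theory, in which $Q$ is conserved and $\bar Q$ is not \cite{SEI}. Its instantons were constructed in \cite{IM1}--\cite{BFPL}, and its renormalization was studied in \cite{REN,JJW}.

The gluino correlators were examined by Imaanpur \cite{IM}. He showed that the antichiral ones do not depend on $C$. For the chiral one he obtained, from the anomalous $R$ symmetry,
\begin{equation}
G=\vev{\tr\lambda\lambda(x_1)\cdots\tr\lambda\lambda(x_N)}=\sum_{k\le1}G_k ,\qquad
G_1=A\Lambda^{3N},\qquad
G_{k\le0}=A_k\,C^{N(1+|k|)}e^{2\pi ik\bar\tau}. \label{old}
\end{equation}
The $A_k$ were left undetermined, and so were the questions whether they are nonzero and whether they depend on the $x_i$. The later work known to us concerns quantities protected by $Q$. The antichiral condensate was confirmed by instanton calculations \cite{GRR,GRRT}, and Gorsky and Shifman showed that correlators of the deforming operator with itself vanish \cite{GS}.

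Here we study the unprotected terms of (\ref{old}). In Section 2 we show that infinitely many of them vanish when $N$ is odd or $N=2$, and that the leading semiclassical orders cancel in all the others. In Section 3 we relate the propagator of $\tr\lambda$ to the central term of the ${\cal N}=1$ algebra. This leads in Section 4 to our main result, eq.~(\ref{main}), which gives the long distance form of all connected correlators of $\tr\lambda\lambda$, for every $N\ge2$.

We work with the path integral on $\mathbb R^4$, under two assumptions. The first is the standard picture of undeformed $SU(N)$ SYM theory: it has $N$ supersymmetric vacua, each with a mass gap and a nonzero gluino condensate. (For a recent conditional derivation of the gap see \cite{XU}.) The second is that the deformed theory can be renormalized preserving gauge invariance and $Q$, as is implicit in \cite{IM}, and also rotations and charge conjugation, with $C$ transforming as a background field. Correlators are power series in $C$ in one of the $N$ vacua, and $C$ is switched off at infinity. By the $Z_{2N}$ symmetry, the term of order $C^{N(1-k)}$ in the $N$-point function is the same in all vacua, and it is $G_k$. Other powers of $C$ cancel in the average over vacua.

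Since everything below rests on a rewriting of the action, we give it now. We use Euclidean matrices with $\sigma_\mu\bar\sigma_\nu=\delta_{\mu\nu}+\sigma_{\mu\nu}$ and $\sigma_{\mu\nu}$ self-dual. Spinors are contracted as in \cite{WB}, so that $\bar\xi\bar\sigma_\mu\eta=-\eta\sigma_\mu\bar\xi$, and $(\epsilon\eta)(\epsilon\eta')=-\frac12(\epsilon\epsilon)(\eta\eta')$ for either chirality. For self-dual $C$ and $H$ we put $C\cdot H=C_{\mu\nu}H_{\mu\nu}$ and $|C|^2=C\cdot C$, and we have
\begin{equation}
H_{\mu\nu}\sigma_{\mu\nu}\sigma_\rho=-4H_{\rho\nu}\sigma_\nu ,\qquad
C_{\mu\nu}H_{\mu\rho}\bar\sigma_\nu\sigma_\rho=C\cdot H,\qquad
C_{\mu\rho}C_{\nu\rho}=\tfrac14|C|^2\delta_{\mu\nu}. \label{id}
\end{equation}
With the trace in the fundamental representation, Seiberg's action is a perfect square \cite{IM1,BFPL},
\begin{equation}
S=\frac1{g^2}\int\tr\Big[\big(F^+_{\mu\nu}+\tfrac i2C_{\mu\nu}\lb\lb\big)^2+2\lambda\sigma_\mu D_\mu\lb\Big]-2\pi i\bar\tau k , \label{S2}
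\end{equation}
where $\tau=\theta/2\pi+4\pi i/g^2$, $k=\int q$ and $q=\tr F_{\mu\nu}\tilde F_{\mu\nu}/16\pi^2$. Following Chalmers and Siegel \cite{CS}, introduce a self-dual adjoint field $H$, integrated along the imaginary axis, and put $\lambda=g^2\omega$. Then (\ref{S2}) is equivalent to
\begin{equation}
S=\int\tr\big[\,2H\cdot F+2\omega\sigma_\mu D_\mu\lb-g^2H\cdot H+i\,C\cdot H\,\lb\lb\,\big]-2\pi i\bar\tau k . \label{S1}
\end{equation}
(A different auxiliary field which makes the action linear in $C$ was used in \cite{BFPL}.) The unbroken supersymmetry no longer involves $C$:
\begin{equation}
\delta_\epsilon A_\mu=\epsilon\sigma_\mu\lb,\qquad
\delta_\epsilon\omega=\tfrac12\,\epsilon\sigma_{\mu\nu}H_{\mu\nu},\qquad
\delta_\epsilon H=\delta_\epsilon\lb=0 . \label{Q}
\end{equation}

\section{Instanton sectors}

Consider first charge conjugation, which sends every adjoint field $\Phi$ to $-\Phi^T$. It preserves the undeformed action, $k$, $\tr\lambda\lambda$ and each vacuum. The matrix $\lb\lb=\frac12\lb^a\lb^b\{T^a,T^b\}$ goes to its transpose, so $\tr H\lb\lb$ changes sign. Charge conjugation therefore reverses $C$, as it reverses the noncommutativity parameter of ordinary noncommutative theories \cite{SJ}. Hence $G$ is even in $C$, and
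\begin{equation}
G_k=0\qquad\text{for $N$ odd and $k$ even}. \label{sel}
\end{equation}
In particular there is no perturbative contribution when $N$ is odd.

Next take $k\le0$ with $m=N(1+|k|)$ even. We expand around a solution of $F^+=0$, treating the $C$ terms as vertices and the zero modes of $\lb$ as external legs. Powers of $g$ are counted relative to the one-loop measure on the instanton moduli space. In (\ref{S2}), rescale the gauge fluctuation by $g$ and $\lambda$ by $g^2$. Each factor of $C$ then comes with at most one factor of $1/g$, and the insertions give $g^{4N}$. Individual graphs thus start at order $g^{4N-m}$.

Now do the same expansion with (\ref{S1}). Let $v_\mu$ be the gauge fluctuation, taken orthogonal to the moduli, and impose $D_\mu v_\mu=0$ with a multiplier $\beta$. The bosonic quadratic action is
\begin{equation}
\int\tr\big[\,4H_{\mu\nu}D_\mu v_\nu+2\beta\,D_\mu v_\mu-g^2H\cdot H\,\big]. \label{quad}
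\end{equation}
The pair $(H,\beta)$ multiplies the four components of $Lv=\sigma_\mu D_\mu(\bar\sigma_\nu v_\nu)$. When $F^+=0$ we have $LL^\dagger=-D^2$, which has no normalizable zero mode, so $L$ is invertible on these fluctuations. Since (\ref{quad}) is linear in $v$, integration over $v$ determines $(H,\beta)$ in terms of the source of $v$, with a Jacobian independent of $g$. The propagators are therefore
\begin{equation}
\vev{HH}=0,\qquad\vev{Hv}=O(1),\qquad\vev{vv}=O(g^2). \label{prop}
\end{equation}
The gluino and ghost propagators and all the vertices are independent of $g$. No graph, and hence no counterterm, contains a negative power of $g$. The insertions still give $g^{4N}$, and so
\begin{equation}
G_k=O(g^{4N})\qquad\text{for all }k\le0. \label{canc}
\end{equation}
The two expansions compute the same quantity. We conclude that in the first one the $m/2$ orders $g^{4N-m},\dots,g^{4N-2}$ cancel, point by point on the moduli space. The same holds for any gauge invariant product of $2N$ chiral gluini.

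The graphs drawn for $U(2)$ in Figures 1--4 of \cite{IM} belong to the lowest of the cancelling orders. For $k=0$ this is easy to see directly. With $\tr T^aT^b=\delta^{ab}$, the free propagator of $C\cdot F^a$ is $\frac12g^2|C|^2\delta^{ab}\delta^4(x-y)$. Gluon exchange between two cubic vertices thus contributes $-\frac{|C|^2}{4g^2}\int\tr(\lb\lb)^2$ to $e^{-S}$, which is minus the quartic vertex.

To go beyond the semiclassical expansion, we separate the $U(1)$ multiplet:
\[
A\to A+a,\qquad\lb\to\lb+\bar\psi,\qquad H\to H+b/N,\qquad\omega\to\omega+\chi/N .
\]
From now on $A,\lb,H,\omega$ are traceless, while $\lambda$ remains the full $U(N)$ gluino. The $U(1)$ coupling equals $g$ classically but does not run \cite{JJW}, so we call it $g_0$. Define
\begin{equation}
\Sigma=g^4\,\tr\omega\omega,\qquad\Sb=\tr\lb\lb,\qquad
{\cal O}=\tr (C\cdot H)\,\lb\lb,\qquad
\bar K^{\dot\alpha}=\tr (C\cdot H)\,\lb^{\dot\alpha}.
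\end{equation}
Then $\tr\lambda=g_0^2\chi$ and $\tr\lambda\lambda=\Sigma+P$, with $P=g_0^4\chi\chi/N$. If $S_0$ is the undeformed $SU(N)$ action, (\ref{S1}) becomes
\begin{align}
S={}&S_0+\int\big[\,i{\cal O}+2\bar\psi\,(\bar\sigma_\mu\partial_\mu\chi+i\bar K)\big]\nonumber\\
&+\int b_{\mu\nu}\Big[4\partial_\mu a_\nu-\frac{g_0^2}Nb_{\mu\nu}+iC_{\mu\nu}\Big(\frac{\Sb}N+\bar\psi\bar\psi\Big)\Big]. \label{split}
\end{align}
We only need insertions made of $\chi$ and of $SU(N)$ fields. The photon $a$ then appears in one term only. Integrating over it gives $\partial_\mu b_{\mu\nu}=0$. A self-dual field with this property is harmonic, and since it decays it is zero. The second line of (\ref{split}) can thus be dropped. Integration over $\bar\psi$ then sets
\begin{equation}
\chi=i\sigma_\mu\partial_\mu\,\Delta*\bar K,\qquad
\Delta(x)=\frac1{4\pi^2x^2},\qquad\Box\Delta=-\delta^4 , \label{chi}
\end{equation}
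where $*$ is convolution. Both Jacobians are constants. We are left with the $SU(N)$ action $S_0+i\int{\cal O}$, in which $\chi$ stands for the composite (\ref{chi}).

For $N=2$ the matrix $\lb\lb$ is proportional to the identity, so ${\cal O}=0$. This is the reason why the classical $U(2)$ instanton is deformed only in its abelian part \cite{IM1,GRR}. Here it has an exact consequence: $C$ enters only through (\ref{chi}), so a correlator with $r$ factors of $\chi$ is homogeneous of degree $r$ in $C$. Renormalization does not change this. Indeed, with $\bar\psi$ as a background, the $SU(2)$ integral and its counterterms depend only on the product $C\bar\psi$. (We do not add by hand a term $|C|^2\Sb^2$, which is never generated.) Expanding $(\Sigma+P)(x_1)\,(\Sigma+P)(x_2)$, we find for $U(2)$
\begin{equation}
G_1=\vev{\Sigma\Sigma},\qquad G_0=\vev{\Sigma P}+\vev{P\Sigma},\qquad G_{-1}=\vev{PP},\qquad
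G_k=0\quad\text{for }k\le-2 . \label{U2}
\end{equation}
Moreover, all correlators of $SU(2)$ fields are independent of $C$. They obey the Ward identities of $\bar Q$, although the action does not have this symmetry. Thus $\vev{\Sigma(x_1)\Sigma(x_2)}$ is constant, and the traceless chiral condensate $\vev\Sigma$ has exactly its ${\cal N}=1$ value.

\section{The abelian gluino}

Let us return to general $N$ and compute $\vev{\chi\chi}$ at order $C^2$. By (\ref{chi}) we need $\vev{\bar K\bar K}$ in the undeformed $SU(N)$ theory. It can be found because $\bar K$ is a component of the supercurrent. Under (\ref{Q}) the chiral current $j_\mu=2\,\tr\omega\sigma_\mu\lb$ varies into $\epsilon s_\mu$, where
\[
s_\mu=-4\,\tr H_{\mu\nu}\sigma_\nu\lb ,\qquad\bar\sigma_\mu s_\mu=0 .
\]
In the quantum theory $j_\mu$ is the lowest component of the Ferrara-Zumino multiplet, whose anomaly is proportional to the gluino bilinear. The transformation law of this multiplet \cite{FZ} reads
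\begin{equation}
\delta_\epsilon j_\mu=\epsilon\,(s_\mu+\sigma_\mu\bar\Psi),\qquad
\delta_{\epsilon'}\delta_\epsilon\,j_\mu=\kappa\,(\epsilon'\epsilon)\,\partial_\mu\Sb . \label{FZ}
\end{equation}
Here $s_\mu$ is the $\sigma$-traceless part of the conserved supercurrent, which also defines the renormalized $\bar K$, and $\bar\Psi$ is proportional to its trace. We take $j_\mu$ and $\Sb$ to be RG invariant, normalized so as to tend to their free forms at short distances. Then $\kappa$ is a pure number, which can be computed at lowest order from the anomaly $\partial_\mu j_\mu=-2Nq$.

Put $e_\mu=\epsilon\sigma_\mu\lb$. The Dirac equation gives $D_\mu e_\mu=0$ and $\delta_\epsilon F^+=0$, so that $\delta_\epsilon\tilde F=-\delta_\epsilon F$. Also $\tr e_\mu e_\nu=\frac12\delta_{\mu\nu}(\epsilon\epsilon)\Sb$. Varying $\delta_\epsilon\tr F\tilde F=4\partial_\mu\tr\tilde F_{\mu\nu}e_\nu$ once more, we get
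\[
\delta_\epsilon^2\,\tr F\tilde F=-4\partial_\mu\tr(D_\mu e_\nu-D_\nu e_\mu)e_\nu
=-4\big(\tfrac12-\tfrac14\big)\Box\,\tr e_\nu e_\nu=-2(\epsilon\epsilon)\Box\Sb .
\]
Comparison with the divergence of (\ref{FZ}) gives
\begin{equation}
\kappa=\frac N{4\pi^2}.
\end{equation}
This is the central term found by Dvali and Shifman. The corresponding wall tension is $\kappa/2$ times the modulus of the jump of $\vev\Sb$, which agrees with the known coefficient $N/8\pi^2$ \cite{DS}.

Next consider $\vev{j_\mu(x)\Sb(0)}$. By rotation invariance it is a gradient, which we write as
\begin{equation}
\vev{j_\mu(x)\Sb(0)}=2\vev\Sb\,\partial_\mu(f\Delta),\qquad f=f(|x|). \label{f}
\end{equation}
Because of the gap we can choose $f$ to decay exponentially, and this fixes it. At short distances asymptotic freedom applies. One contraction with the free propagator $-\frac12\bar\sigma_\nu\partial_\nu\Delta$ gives $j_\mu(x)\Sb(0)\sim2\partial_\mu\Delta(x)\,\Sb(0)$, and the corrections are powers of the running coupling. Hence
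\begin{equation}
f(0)=1,\qquad\lim_{r\to0}rf'(r)=0,\qquad f(\infty)=0. \label{ends}
\end{equation}

For a constant anticommuting spinor $\bar\xi$, define four supersymmetry parameters $\epsilon_\mu=\frac14C_{\mu\nu}\sigma_\nu\bar\xi$, and define $\epsilon'_\mu$ from $\bar\xi'$ in the same way. Eq.~(\ref{id}) and the self-duality of $C$ give
\[
\epsilon_\mu s_\mu=\bar\xi\bar K,\qquad\epsilon_\mu\sigma_\mu=0,\qquad
\tfrac12(\epsilon_\mu\epsilon'_\nu+\epsilon_\nu\epsilon'_\mu)=-\frac{|C|^2}{64}\,\delta_{\mu\nu}\,\bar\xi\bar\xi' .
\]
So $\bar\Psi$ drops out and $\bar\xi\bar K=\delta_{\epsilon_\mu}j_\mu$, summed over $\mu$. Since the vacuum is supersymmetric, we can move this variation onto the other operator. For $x\ne y$,
\begin{align}
\vev{\bar\xi\bar K(x)\,\bar\xi'\bar K(y)}
&=-\vev{j_\mu(x)\,\delta_{\epsilon_\mu}\delta_{\epsilon'_\nu}j_\nu(y)}
=-\kappa\,(\epsilon_\mu\epsilon'_\nu)\vev{j_\mu(x)\,\partial_\nu\Sb(y)}\nonumber\\
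&=-\frac{\kappa|C|^2}{32}\,\vev\Sb\,(\bar\xi\bar\xi')\;\Box(f\Delta)(x-y).
\end{align}
This is the manipulation which Gorsky and Shifman applied to ${\cal O}$, where it gives zero \cite{GS}. For $\bar K$ the central term makes the answer nonzero. A related use of current algebra, for the gravitino self-energy induced by a condensate, is described in \cite{ADL}.

It remains to define the correlator at $x=y$. Dimension and $R$ charge allow only one contact term, $|C|^2\Sb\,\delta^4(x-y)$. Contracting the spinor indices, we can therefore write the general answer as
\begin{equation}
\vev{\bar K(x)\bar K(0)}=\frac{N|C|^2}{64\pi^2}\,\vev\Sb\;\Box\big[(f+h)\Delta\big], \label{KK}
\end{equation}
with a finite constant $h$. A change of $h$ amounts to adding a one-loop counterterm $|C|^2\bar\psi\bar\psi\,\Sb$ to the action. This term is $Q$ invariant, so $h$ is a parameter of the renormalized theory. By (\ref{ends}), the flux of $\partial_\mu[(f+h)\Delta]$ through a small sphere tends to $-(1+h)$. Thus, if the deformation is defined by integrating over separated points, with no contact term added, then
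\[
h=-1 .
\]

There is an independent check on (\ref{ends}). At separated points the anomaly gives $\vev\Sb\,\Box(f\Delta)=-N\vev{q(x)\Sb(0)}$. Integrating over $x\neq0$ and using (\ref{ends}), we obtain $\int\vev{q\,\Sb}=-\vev\Sb/N$. This agrees with $-i\partial_\theta\vev\Sb$ for the known dependence $\vev\Sb\propto e^{-i\theta/N}$.

Finally we insert (\ref{KK}) in (\ref{chi}). With $\bar U=\Delta*\bar K$,
\[
\vev{\chi(x)\chi(y)}=\partial^x_\mu\partial^y_\nu\vev{\bar U(x)\bar\sigma_\mu\sigma_\nu\bar U(y)}
=-\Box\,\Delta*\Delta*\vev{\bar K\bar K}=\Delta*\vev{\bar K\bar K}.
\]
The last convolution removes the Laplacian in (\ref{KK}), and we arrive at
\begin{equation}
{\cal D}(x)\equiv\frac1N\vev{\tr\lambda^\alpha(x)\,\tr\lambda_\alpha(0)}
=-\Big(\frac{g_0^2}{16\pi^2}\Big)^2|C|^2\vev\Sb\;\frac{f(|x|)+h}{x^2}. \label{D}
\end{equation}
With free indices the correlator is $\frac12\delta^\alpha_\beta{\cal D}$. Eq.~(\ref{D}) is the complete answer for $N=2$, and the complete term of order $C^2$ for every $N$. The coefficient of $1/x^2$ is proportional to $1+h$ at short distances and to $h$ at long distances. The difference does not depend on $h$, so no choice of counterterm makes the chiral sector independent of $C$.

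\section{Chiral correlators at long distances}

We now turn to the connected correlator
\[
G^c(x_1,\dots,x_n)=\vev{\tr\lambda\lambda(x_1)\cdots\tr\lambda\lambda(x_n)}_c ,\qquad n\ge2,
\]
when all separations are scaled by a large factor $R$. In the first line of (\ref{split}), let us integrate out the $SU(N)$ fields first, keeping $\bar\psi$ as a background. At each order in $C$ the resulting kernels are connected correlators of a gapped theory, and they decay exponentially. At long distances the effective Lagrangian and the insertion thus have derivative expansions,
\begin{equation}
{\cal L}_{\rm eff}=2\bar\psi\bar\sigma_\mu\partial_\mu\chi+E_0+\mu\,\bar\psi\bar\psi+\cdots,\qquad
\tr\lambda\lambda=\text{const}+P+\cdots . \label{eff}
\end{equation}
The omitted vertices contain only $\bar\psi$ and have dimension at least 4. The omitted parts of the insertion have dimension at least 3 and contain fewer than two factors of $\chi$.

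The coefficient $\mu$ can be found to all orders in $C$. For constant $\bar\psi$, the quantity $E=E_0+\mu\bar\psi\bar\psi$ is the vacuum energy density of the $SU(N)$ theory with action
\[
S_0+i\int(t\,{\cal O}+2\bar\psi\bar K)
\]
at $t=1$. This action is $Q$ invariant for every $t$, because by (\ref{FZ}) the variation of $\bar K$ is a total derivative. By (\ref{Q}), ${\cal O}$ is a linear combination of the operators $\{Q_\alpha,\tr\omega_\beta\lb\lb\}$. The argument used in \cite{IM} for the partition function therefore applies in this background, and gives $\partial E/\partial t=i\vev{\cal O}=0$.

Counterterms do not spoil this conclusion for $\mu$. A counterterm of order $C^r$ has dimension at most $4+r$, and by $R$ symmetry it contains at least $2r$ antichiral gluini. Hence $r\le2$ \cite{REN}. Those with $r=1$ are, up to a shift of $H$ and $b$, the vertices already present in (\ref{split}). Those with $r=2$ are $\bar\psi\bar\psi\,\Sb$, which is included in $h$, and the antichiral operators $\Sb^2$ and $\tr(\lb\lb)^2$. The expectation values of the last two do not depend on $\bar\psi$, since $\bar K$ is $Q$ exact and antichiral operators have no connected correlators with one another. They can therefore change only $E_0$.

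So we may compute $\mu$ at $t=0$, where the term quadratic in $\bar\psi$ is exactly quadratic in $C$. Using (\ref{KK}) and $\int\Box[(f+h)\Delta]=-h$, we find
\begin{equation}
\mu=-\int d^4x\,\vev{\bar K(x)\bar K(0)}=\frac{hN}{64\pi^2}\,|C|^2\vev\Sb . \label{mu}
\end{equation}

Now consider the graphs of (\ref{eff}). The only propagator is $\vev{\chi\bar\psi}\sim|x|^{-3}$, and no vertex contains $\chi$. Every leg of every vertex therefore ends on one of the at most $2n$ fields $\chi$ in the insertions. The vertex integrals converge at infinity. Their divergences near an insertion only renormalize the constant and the omitted terms in the expansion of $\tr\lambda\lambda$, and the constant does not enter $G^c$.

A graph with insertions of dimensions $d_i\ge3$ and vertices of dimensions $d_v$ scales, up to logarithms, as $R$ to the power
\[
-\sum_id_i+\sum_v(4-d_v)\le-3n+p ,
\]
where $p$ is the number of $\mu$ vertices. Each of these uses two fields $\chi$, so $p\le n$. If $p=n$, all the insertions are $P$ and no $\chi$ is left for any other vertex. The connected graphs of this kind are rings, and all other connected graphs are $o(R^{-2n})$.

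Each link of a ring is the propagator $\vev{\chi\chi}=-\mu\Delta$ of the quadratic part of (\ref{eff}). After multiplication by $g_0^4/N$ it equals $-M/x^2$, in agreement with the tail of (\ref{D}), where
\begin{equation}
M=h\Big(\frac{g_0^2}{16\pi^2}\Big)^2|C|^2\,\vev{\tr\lb\lb}. \label{M}
\end{equation}
To count the rings, write $P=2\phi^1\phi_1$ with $\phi=g_0^2\chi/\sqrt N$, so that a link is $\vev{\phi_1(x)\phi^1(0)}=M/2x^2$. There is one ring for each of the $(n-1)!$ cyclic permutations $\pi$ of the points. It carries a factor $2^n$ from the insertions and a minus sign for the fermion loop. We thus obtain, for every $N\ge2$ and to all orders in $g$ and $C$,
\begin{equation}
\boxed{\;G^c(x_1,\dots,x_n)=-M^n\sum_\pi\prod_{i=1}^n\frac1{(x_i-x_{\pi(i)})^2}+o(R^{-2n})\;} \label{main}
\end{equation}

For $n=N$ we have $M^N\propto g_0^{4N}|C|^{2N}e^{-2\pi i\bar\tau}$, which is the $k=-1$ term of (\ref{old}). So (\ref{main}) gives the long distance form of the connected part of $G_{-1}$, including its coefficient. It also shows that the connected part of every other $G_k$ falls off faster than $R^{-2N}$. The connected part of $G_k$ is a linear combination of $G_k$ and its cluster limits, and it vanishes if $G_k$ is constant. Hence for $h\ne0$, and in particular for $h=-1$, the coefficient $A_{-1}$ is nonzero and does depend on the positions, for every $N\ge2$. For $U(2)$, for example,
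\begin{equation}
G(x,0)=\vev{\tr\lambda\lambda}^2-h^2\Big(\frac{g_0^2}{16\pi^2}\Big)^4\frac{|C|^4\vev{\tr\lb\lb}^2}{|x|^4}+o(|x|^{-4}).
\end{equation}

We end with three remarks. First, the tail disappears if $h$ is tuned to zero, but the sector $k=-1$ does not. The gauge invariant operator $\prod_{i=1}^N\frac1N\tr\lambda(x_i+y)\,\tr\lambda(x_i)$ has the same $R$ charge as the one in (\ref{old}). By clustering, the $k=-1$ term of its expectation value tends to ${\cal D}(y)^N$ when the $x_i$ are far apart. By (\ref{ends}) there is no $h$ for which this vanishes identically. It is of order $g_0^{4N}$, so the cancellation (\ref{canc}) for products of $2N$ gluini does not extend to a further order.

Second, we have used the boundary conditions of $\mathbb R^4$. On a torus of volume $V$ without abelian flux, the constant mode of $b$ is not constrained. Integrating over it leaves the term $-\frac{|C|^2}{4Ng_0^2V}\big[\int(\Sb+N\bar\psi\bar\psi)\big]^2$ in the action, so our results do not carry over unchanged.

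Third, some quantities remain undetermined. We have found the limits of the ${\cal N}=1$ function $f$, but not its shape at distances of order $1/|\Lambda|$. Nor have we evaluated $G_0$ for even $N$, or the terms with $k\le-2$ which (\ref{sel}) allows for $N\ge3$. For these we have only the bound (\ref{canc}) and the decay implied by (\ref{main}).

\end{document}
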